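\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\hz}{\mathrm{H}\mathbb{Z}/2}
\newcommand{\Xc}{\X^{\wedge}_{\hz}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\hl}{holim}

\title{\textsc{The isotropic sphere spectrum and the cobar complex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's theorem that, over a flexible field of characteristic different from $2$, the stable motivic homotopy groups of the $\hz$-completed isotropic sphere spectrum form the cohomology of the classical Steenrod algebra, as a ring with higher products. We show that the homotopy of the cosimplicial Adams resolution is the tensor product of an Amitsur complex with the cobar construction of the dual Steenrod algebra. The first factor has trivial cohomology, and one Postnikov truncation then identifies homotopy groups, products and Toda brackets at the same time.
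\end{abstract}

\section{Introduction}

In topology, the cohomology of the Steenrod algebra $\A$ is only a first approximation to the stable homotopy groups of spheres, since the Adams spectral sequence has many differentials. Motivic homotopy theory offers settings where approximations of this kind become exact. One of them comes from the isotropic localisation of Vishik (see \cite{Vi}), which annihilates the varieties whose closed points all have even degree. Tanania carried this localisation over to motivic spectra and proved that, over a flexible field, the isotropic sphere spectrum $\X$ satisfies
$$\pi_{p,q}(\Xc)\cong \Ext_{\A}^{2q-p,q}(\F_2,\F_2),$$
with products corresponding to products and Toda brackets to Massey products (see \cite[Theorem 5.7 and Corollary 6.2]{T1}).

The proof in \cite{T1} determines the structure of the isotropic Steenrod algebra and expresses the $E_2$-page of an isotropic Adams spectral sequence as $\Ext$ over it. This $\Ext$ is computed by dimension shifting, after Baer's criterion has been used to show that certain modules are injective over the Milnor subalgebra. The higher products are then obtained from Moss's convergence theorem. Later work goes through the motivic Brown-Peterson spectrum. In \cite{T2}, its isotropic homotopy is computed with the isotropic Adams spectral sequence, and an Adams-Novikov spectral sequence and the methods of \cite{GWX} lead to a description of isotropic cellular spectra by comodules. In \cite{T3}, which treats real closed fields, the corresponding computation is quicker. It relies on the Hopkins-Morel-Hoyois theorem and on the algebraic cobordism of Pfister quadrics, and it is followed by a comparison of two completions.

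Our purpose is to derive the theorem directly from the two computations on which \cite{T1} already rests, namely Voevodsky's description of $\hz\wedge\hz$ and Vishik's description of $\Lambda=\pi_{**}(\X\wedge\hz)$. The main point is an isomorphism of cosimplicial algebras
$$\pi_{**}(\X\wedge(\hz)^{\wedge(\bullet+1)})\cong\Lambda^{\otimes(\bullet+1)}\otimes\A_*^{\otimes\bullet},$$
which follows from Vishik's relation $Q_ir_i=1$ and a count of dimensions (see Proposition \ref{split}). The first factor has cohomology $\F_2$, and the second is the classical cobar construction. Hence the resolution can be replaced by its part on the line $p=2q$, and this gives the homotopy groups (see Theorem \ref{main}). The replacement is a map of ring spectra, so it also gives products and brackets of every length (see Corollary \ref{fin}). We need neither the isotropic Steenrod algebra nor algebraic cobordism, and there are no differentials or convergence questions to examine.

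Some of the ideas have close precedents. Proposition \ref{split} is an explicit form of the classical change of rings mechanism (see \cite[Appendix A1]{Ra}), and it plays the role of the injectivity statement \cite[Proposition 5.2]{T1}. The organisation of motivic homotopy by the Chow degree $p-2q$ comes from \cite{GWX} and \cite{BKWX}, and was applied to isotropic spectra in \cite{T2}. Truncating a cosimplicial ring spectrum before totalising it is a device used in \cite{GIKR}.\\

\textbf{Outline.} Section 2 contains the definitions and the two computations that we quote. In Section 3 we split the homotopy of the Adams resolution. The additive form of the theorem is deduced in Section 4, and its multiplicative form in Section 5.\\

\textbf{Notation.} The following symbols keep their meaning throughout.\\

\begin{tabular}{c|l}
$k$ & a flexible field $k_0(t_1,t_2,\dots)$ with $\mathrm{char}(k)\neq 2$\\
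$\SH(k)$ & the $\infty$-category of motivic spectra over $k$, with unit $\s$\\
$\hz$ & the $E_\infty$-ring spectrum of mod $2$ motivic cohomology\\
$\A$, $\A_*$ & the classical mod $2$ Steenrod algebra and its dual\\
$\G$ & the algebra $\A$, with degree $t$ placed in bidegree $(2t,t)$\\
$K(-)$ & the topological Eilenberg-MacLane spectrum of a group or complex\\
$\Tot$ & the homotopy limit of a cosimplicial object\\
\end{tabular}\\

Tensor products are taken over $\F_2$. An element of $\pi_{p,q}$ has weight $q$ and Chow degree $p-2q$. All the homotopy rings below are algebras over a ring whose $(0,0)$-component is $\F_2$. The units of $\pi_{0,0}(\s)$ that occur in motivic sign rules therefore act as $1$, and these rings are commutative.

\section{The isotropic sphere spectrum}

Let $Q$ be the disjoint union of the connected $k$-varieties with no closed point of odd degree, and let $\check{C}(Q)$ be the \v{C}ech nerve of $Q\to\mathrm{Spec}(k)$. As in \cite{T1}, we set
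$$\X=\cof(\Sigma^\infty_+\check{C}(Q)\to\s).$$
The simplicial set of sections of $\check{C}(Q)$ over any scheme is empty or contractible, so the projections $\check{C}(Q)\times\check{C}(Q)\to\check{C}(Q)$ are equivalences. Thus $\s\to\X$ is idempotent, and $\X$ is an $E_\infty$-ring spectrum by \cite[Proposition 4.8.2.9]{Lu}.

The nilpotent completion of $\X$ is $\Xc=\hl_n\X\wedge\cof(I^{\wedge(n+1)}\to\s)$, where $I$ is the fibre of $\s\to\hz$. We will use its cosimplicial description. Put
$$R^s=\X\wedge(\hz)^{\wedge(s+1)},$$
and number the copies of $\hz$ from $0$ to $s$. These spectra form a cosimplicial $E_\infty$-ring spectrum $R^\bullet$, in which an order-preserving map $\phi$ acts by multiplying the $j$th copy into the $\phi(j)$th. By \cite[Proposition 2.14]{MNN}, the tower $\cof(I^{\wedge(n+1)}\to\s)$ is the tower of partial totalisations of $(\hz)^{\wedge(\bullet+1)}$. These are finite limits and commute with $\X\wedge-$, so
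$$\Xc\simeq\Tot R^\bullet.$$
This equivalence provides the ring structure of the completion.

We now state the two computations. By a Milnor monomial we mean a finite product $\tau_0^{e_0}\tau_1^{e_1}\cdots\xi_1^{n_1}\xi_2^{n_2}\cdots$ with $e_i\in\{0,1\}$ and $n_i\geq0$.

\begin{thm}[Voevodsky, Hoyois-Kelly-\O stv\ae r]\label{voe}
There are classes $\tau_i$ $(i\geq0)$ and $\xi_i$ $(i\geq1)$ in $\pi_{**}(\hz\wedge\hz)$, of bidegrees $(2^{i+1}-1,2^i-1)$ and $(2^{i+1}-2,2^i-1)$ respectively, with the following properties.

1) As a module over its left factor, $\hz\wedge\hz$ is free on the Milnor monomials.

2) The multiplication of $\hz$ sends each $\xi_i$ to $0$. The map $\hz\wedge\s\wedge\hz\to(\hz)^{\wedge3}$ sends $\xi_n$ to $\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i$. Here $\xi_0=1$, and $a\otimes b$ is the product of $a$, placed in the first two factors, with $b$, placed in the last two.

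3) The Milnor operation $Q_i$ is the composite of $\s\wedge\hz\to\hz\wedge\hz$ with the projection to the summand indexed by $\tau_i$.
\end{thm}
\begin{proof}
See \cite[Sections 12 and 13]{Vo} and \cite[Theorems 1.1 and 5.6]{HKO}. Part 3) is the definition of $Q_i$ as the dual of $\tau_i$.
\end{proof}

The ring $\Lambda=\pi_{**}(\X\wedge\hz)$ is the isotropic motivic cohomology of $\mathrm{Spec}(k)$, graded homologically.

\begin{thm}[Vishik]\label{vis}
The ring $\Lambda$ is the exterior $\F_2$-algebra on classes $r_i$ $(i\geq0)$ of bidegree $(2^{i+1}-1,2^i-1)$, and $Q_ir_i=1$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.7]{Vi}.
\end{proof}

\section{The isotropic Adams resolution}

In this section we describe the cosimplicial bigraded algebra $B^\bullet=\pi_{**}(R^\bullet)$. For $x\in\Lambda$, let $x^{(j)}\in B^s$ be its image under the map $R^0\to R^s$ that selects the $j$th copy of $\hz$. For $a\in\pi_{**}(\hz\wedge\hz)$, let $a^{(j-1,j)}\in B^s$ be its image under the map that selects the copies $j-1$ and $j$. Finally, let $C^\bullet\subset B^\bullet$ be the cosimplicial subalgebra of elements of Chow degree $0$.

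\begin{lem}\label{basis}
The algebra $B^s$ has an $\F_2$-basis consisting of the monomials in
$$r_i^{(0)},\qquad\tau_i^{(j-1,j)},\qquad\xi_i^{(j-1,j)}\qquad(1\leq j\leq s)$$
in which classes of the first two kinds have exponent at most $1$. It is finite-dimensional in each bidegree and zero in negative Chow degrees. Moreover, $C^\bullet$ is the cosimplicial cobar construction $\A_*^{\otimes\bullet}$, with the weight as internal degree.
\end{lem}
\begin{proof}
We have $R^s\simeq R^{s-1}\wedge_{\hz}(\hz\wedge\hz)$, where $\hz$ acts on $R^{s-1}$ through its last copy. By Theorem \ref{voe}(1), $B^s$ is free over $B^{s-1}$ on the classes $m^{(s-1,s)}$, with $m$ a Milnor monomial. The basis follows by induction from Theorem \ref{vis}. Only finitely many of the listed classes lie below a given weight, and all have positive weight except those coming from $r_0$ and $\tau_0$. This gives finiteness.

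The $r_i$ and $\tau_i$ have Chow degree $1$, and the $\xi_i$ have Chow degree $0$. So negative Chow degrees do not occur, and $C^s=\F_2[\xi_1,\xi_2,\dots]^{\otimes s}$. The outer cofaces insert $1$. The inner cofaces and the codegeneracies apply, in one tensor factor, the coproduct and the counit given by Theorem \ref{voe}(2). Since $\xi_i$ has weight $2^i-1$, these are Milnor's formulas for $\A_*$ (see \cite{Mi}).
\end{proof}

The classes $\tau_i$ behave in a complicated way under the cofaces. The idea is to trade $\tau_i^{(j-1,j)}$ for $r_i^{(j)}$, on which the structure maps only change the upper index. Let $\Lambda^{\otimes(\bullet+1)}$ be the Amitsur complex of $\F_2\to\Lambda$, that is, the cosimplicial algebra in which $\phi$ multiplies the $j$th factor into the $\phi(j)$th.

\begin{prop}\label{split}
The map
$$\theta:\Lambda^{\otimes(\bullet+1)}\otimes C^\bullet\to B^\bullet,\qquad x_0\otimes\dots\otimes x_s\otimes c\mapsto x_0^{(0)}\cdots x_s^{(s)}c$$
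is an isomorphism of cosimplicial bigraded algebras.
\end{prop}
\begin{proof}
The map $\theta$ is multiplicative, and it is cosimplicial because $\phi$ sends $x^{(j)}$ to $x^{(\phi(j))}$. As $r_i$ and $\tau_i$ have the same bidegree, Lemma \ref{basis} shows that source and target have the same finite dimension in each cosimplicial degree and bidegree. It therefore suffices to prove surjectivity. The image is a subring containing $C^s$ and the $r_i^{(0)}$, so we only have to reach the $\tau_i^{(j-1,j)}$. These come from $B^1$ by structure maps, so we may take $s=1$.

The class $r_i^{(1)}\in B^1$ has Chow degree $1$ and weight $2^i-1$. Its expansion in the basis of Lemma \ref{basis} thus has the form
$$r_i^{(1)}=a\,\tau_i^{(0,1)}+b\,r_i^{(0)}+\sum_{l<i}\big(f_l\,\tau_l^{(0,1)}+g_l\,r_l^{(0)}\big),$$
with $a,b\in\F_2$ and $f_l,g_l\in C^1$. By Theorem \ref{voe}(3), the coefficient $a$ is $Q_ir_i$, which equals $1$ by Theorem \ref{vis}. Solving for $\tau_i^{(0,1)}$, we see by induction on $i$ that it lies in the image of $\theta$.
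\end{proof}

\begin{cor}\label{acyclic}
For every $n>0$, the part of $B^\bullet$ of Chow degree $n$ has zero cohomology in all cosimplicial degrees.
\end{cor}
\begin{proof}
Let $\epsilon:\Lambda\to\F_2$ be the projection to bidegree $(0,0)$. The augmented complex $0\to\F_2\to\Lambda\to\Lambda^{\otimes2}\to\cdots$ is contracted by
$$x_0\otimes\dots\otimes x_s\mapsto\epsilon(x_0)\,x_1\otimes\dots\otimes x_s.$$
Proposition \ref{split}, together with the Eilenberg-Zilber and K\"unneth theorems, now gives $H^*(B^\bullet)\cong H^*(C^\bullet)$ compatibly with bidegrees. The right-hand side lies in Chow degree $0$.
\end{proof}

\section{Homotopy groups of the isotropic sphere}

We now transfer Corollary \ref{acyclic} to spectra. For $Y$ in $\SH(k)$, let $\Gamma_q(Y)$ be the spectrum of maps from $\s^{2q,q}$ to $Y$. The functor $\Gamma_q$ preserves limits, and $\pi_n\Gamma_q(Y)=\pi_{2q+n,q}(Y)$ is the part of $\pi_{**}(Y)$ of weight $q$ and Chow degree $n$.

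By Lemma \ref{basis}, the spectrum $\Gamma_q(R^s)$ is connective, and its $\pi_0$ is the weight $q$ part $C^s_q$ of $C^s$. The zeroth Postnikov truncation is thus a cosimplicial map $\Gamma_q(R^\bullet)\to K(C_q^\bullet)$, whose totalisation we denote by
$$t_q:\Gamma_q(\Xc)\to\Tot K(C_q^\bullet).$$
Recall that $\pi_{-s}\Tot K(V^\bullet)=H^s(V^\bullet)$ for any cosimplicial abelian group $V^\bullet$ and any integer $s$.

\begin{prop}\label{trunc}
The map $t_q$ is an equivalence for every $q$.
\end{prop}
\begin{proof}
Let $P_n^\bullet$ be the levelwise $n$th Postnikov truncation of $\Gamma_q(R^\bullet)$. For $n>0$, the fibre of $P_n^\bullet\to P_{n-1}^\bullet$ is $\Sigma^nK(V^\bullet)$, where $V^\bullet$ is the part of $B^\bullet$ of weight $q$ and Chow degree $n$. Its totalisation vanishes by Corollary \ref{acyclic}. Hence all maps in the tower $\Tot P_n^\bullet$ are equivalences. Every spectrum is the limit of its Postnikov tower and limits commute, so
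$$\Tot\Gamma_q(R^\bullet)\simeq\hl_n\Tot P_n^\bullet\simeq\Tot P_0^\bullet=\Tot K(C_q^\bullet).\qedhere$$
\end{proof}

\begin{thm}\label{main}
Let $k$ be a flexible field of characteristic different from $2$. For all integers $p$ and $q$,
$$\pi_{p,q}(\Xc)\cong\Ext_{\G}^{2q-p,2q,q}(\F_2,\F_2)\cong\Ext_{\A}^{2q-p,q}(\F_2,\F_2).$$
In particular, these groups vanish unless $0\leq q\leq p\leq2q$.
\end{thm}
\begin{proof}
By Proposition \ref{trunc},
$$\pi_{p,q}(\Xc)=\pi_{p-2q}\Gamma_q(\Xc)\cong H^{2q-p}(C_q^\bullet).$$
By Lemma \ref{basis}, $C^\bullet$ is the cobar construction. It computes $\Ext_{\A}(\F_2,\F_2)$ when graded by weight, and $\Ext_{\G}(\F_2,\F_2)$ when graded by bidegree. Finally, the normalised cobar complex in degree $s$ and weight $q$ is zero unless $0\leq s\leq q$.
\end{proof}

\section{Products and Toda brackets}

It remains to observe that the maps $t_q$ assemble into a map of ring spectra. Let $\Sp^{\Z}$ be the $\infty$-category of graded spectra with the convolution product, whose grading we again call weight. Since $\Z=\Omega S^1$ is the free grouplike $E_1$-space on one generator, the invertible object $\s^{2,1}$ determines a monoidal functor $\Z\to\SH(k)$, $q\mapsto\s^{2q,q}$. This extends to a monoidal, colimit-preserving functor $F:\Sp^{\Z}\to\SH(k)$. Its right adjoint is $\Gamma=(\Gamma_q)_{q\in\Z}$, which is therefore lax monoidal and takes ring spectra to graded $E_1$-ring spectra.

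Let $D$ be the normalised cobar complex of $\A_*$ with the concatenation product. It is the weight-graded differential algebra that defines products and Massey products in $\Ext_{\A}(\F_2,\F_2)$. The functor $K$ is lax monoidal, so $K(D)$ is a graded $E_1$-ring spectrum.

\begin{thm}\label{dga}
The maps $t_q$ define an equivalence of graded $E_1$-ring spectra $\Gamma(\Xc)\simeq K(D)$.
\end{thm}
\begin{proof}
On connective objects, the zeroth truncation is compatible with the tensor product (see \cite[Section 2.2.1]{Lu}), and discrete graded ring spectra are the same as graded rings. Hence $\Gamma(R^\bullet)\to K(C^\bullet)$ is a map of cosimplicial graded $E_1$-ring spectra. Limits of algebras are computed on underlying objects, so $(t_q)_q$ is a ring map. It is an equivalence by Proposition \ref{trunc}.

Since $K$ preserves homotopy limits, it remains to recall why $D$ is the homotopy limit of $C^\bullet$ in differential graded algebras. Write $N^*(\Delta^n)$ for the algebra of normalised cochains on the $n$-simplex. Tensoring with $N^*(\Delta^\bullet)$ gives simplicial frames on differential graded algebras. Moreover $C^\bullet$ is Reedy fibrant, because the matching maps of a cosimplicial group are onto. The Bousfield-Kan formula (see \cite[Chapter 19]{Hi}) then presents the homotopy limit as the end of $C^n\otimes N^*(\Delta^n)$. This end is the normalised cochain complex of $C^\bullet$ with the cup product, and by Lemma \ref{basis} that is $D$.
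\end{proof}

As usual, Toda brackets in $\pi_{**}(\Xc)$ are those of maps between the free modules $\Sigma^{p,q}\Xc$.

\begin{cor}\label{fin}
The isomorphism of Theorem \ref{main} is an isomorphism of rings. It identifies Toda brackets of any length in $\pi_{**}(\Xc)$ with the corresponding Massey products in $\Ext_{\A}(\F_2,\F_2)$.
\end{cor}
\begin{proof}
The first claim follows by taking homotopy groups in Theorem \ref{dga}. For the second, write $E=\Xc$. The counit $F\Gamma(E)\to E$ is a ring map, so $N\mapsto F(N)\wedge_{F\Gamma(E)}E$ is an exact functor from right $\Gamma(E)$-modules to right $E$-modules. It sends the free module on a generator of weight $q$ to $\Sigma^{2q,q}E$. On both sides, the spectrum of maps from the free module of weight $a$ to that of weight $b$ is $\Gamma_{a-b}(E)$, and the functor induces this identification. It thus restricts to an equivalence between the thick subcategories generated by the free modules.

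By Theorem \ref{dga}, modules over $\Gamma(E)$ are modules over $K(D)$. These form the derived category of weight-graded differential $D$-modules (see \cite{Sh} and \cite[Section 7.1]{Lu}). We obtain an exact equivalence between perfect $D$-modules and the thick subcategory generated by the $\Sigma^{p,q}E$, which on maps between free modules is the isomorphism of Theorem \ref{main}. A Toda bracket involves only iterated cones built from the given modules, so the equivalence preserves it. For free $D$-modules, the differential of such an iterated cone is a defining system, and the Toda bracket is the Massey product (see \cite{BK}).
\end{proof}

\end{document}
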